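\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathscr F}
\newcommand{\E}{\mathscr E}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fI}{\mathfrak I}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\ri}{\mathrm i}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Functions of perturbed commuting tuples]
{Functions of perturbed commuting tuples:\\ a short proof of the Nazarov--Peller theorem}
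\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a bounded function on $\R^n$ with Fourier transform supported in the ball
$\{|\xi|\le\sigma\}$. Nazarov and Peller proved that
$f(x)-f(y)=\sum_j(x_j-y_j)\Psi_j(x,y)$ with Schur multipliers $\Psi_j$ of norm at most
$C_n\sigma\|f\|_{L^\infty}$, and so $f$ is operator Lipschitz on $n$-tuples of commuting
self-adjoint operators. We deduce their theorem from one application of the Fourier
inversion formula. Each multiplier is given by a single explicit integral, and no
decomposition of $\R^n\times\R^n$ is needed.

The same formula shows that one can take $C_n=6\sqrt n$.
\end{abstract}

\maketitle

\begin{center}
{\Large Contents}
\end{center}

\begin{enumerate}
\item[1.] Introduction \dotfill \pageref{In}
\item[2.] Preliminaries \dotfill \pageref{Pr}
\item[3.] An explicit integral formula \dotfill \pageref{Fo}
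\item[4.] Operator Lipschitz and quasicommutator estimates \dotfill \pageref{Li}
\item[5.] Moduli of continuity and ideal norms \dotfill \pageref{Mo}
\item[6.] Dependence on the number of operators \dotfill \pageref{Di}
\item[] References \dotfill \pageref{Bi}
\end{enumerate}

\section{\bf Introduction}
\label{In}

This paper gives a short proof of the main theorem of Nazarov and Peller \cite{NP2}
(announced in \cite{NP1}), which describes how a function of several commuting self-adjoint
operators changes when the operators are perturbed.

Since the work of Farforovskaya it has been known that the Lipschitz condition on $f$ is too
weak to give $\|f(A)-f(B)\|\le\const\|A-B\|$ for self-adjoint $A$ and $B$; see the survey
\cite{AP3}. Peller \cite{Pe1}, \cite{Pe2} showed that the condition
$f\in B^1_{\infty,1}(\R)$ is enough. The heart of the matter is an estimate for bounded
functions with compactly supported Fourier transform. Aleksandrov and Peller \cite{AP1},
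\cite{AP2} later derived from the same estimate their theorems on H\"older functions and on
Schatten--von Neumann perturbations. Pairs of commuting operators were treated by
Aleksandrov, Peller, Potapov and Sukochev \cite{APPS}, who proved that both partial divided
differences are Schur multipliers. For three operators the corresponding assertion is false
\cite[\S\,3]{NP2}.

Denote by $\E_\sigma$ the space of bounded continuous functions on $\R^n$ with Fourier
transform supported in $\{\xi:|\xi|\le\sigma\}$. Nazarov and Peller proved that every
$f\in\E_\sigma$ nevertheless admits a representation
\begin{equation}
\label{rep}
f(x)-f(y)=\sum_{j=1}^n(x_j-y_j)\Psi_j(x,y),\qquad x,\,y\in\R^n,
\end{equation}
with Schur multipliers $\Psi_j$ of norm at most $C_n\sigma\|f\|_{L^\infty}$. Consequently,
\begin{equation}
\label{main}
\|f(A_1,\dots,A_n)-f(B_1,\dots,B_n)\|\le c_n\sigma\|f\|_{L^\infty}\max_{1\le j\le n}\|A_j-B_j\|
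\end{equation}
for any two $n$-tuples of commuting self-adjoint operators, bounded or not. These are
Theorems 4.1 and 5.1 of \cite{NP2} (we use the numbering of the arXiv version), and the other
estimates of that paper rest on them.

Their proof partitions $\R^n\times\R^n$ into dyadic cubes that grow with the distance to the
diagonal. It needs a count of the cubes in each row and column, a lemma on block diagonal
multipliers, a lemma on smooth functions on a cube, and two different constructions of
$\Psi_j$: one near the diagonal, based on Bernstein's inequality, and one away from it, based
on a partition of unity. The bounds are then summed over the scales. This is the proof to
which the survey \cite{Pe3} refers, and we know of no other for $n\ge3$.

We replace all these steps with one observation. Fix $x$ and $y$, take a Schwartz function
$\varphi$ with $\varphi(0)=1$, and put
$$
h(u)=\big(f(x)-f(y+u)\big)\varphi(u),\qquad u\in\R^n.
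$$
Then $h(0)=f(x)-f(y)$ and $h(x-y)=0$. By Fourier inversion,
$$
f(x)-f(y)=h(0)-h(x-y)=\frac1{(2\pi)^n}\int_{\R^n}(\F h)(\xi)\big(1-e^{\ri(\xi,x-y)}\big)\,d\xi.
$$
Here $(\F h)(\xi)$ is {\it a function of $x$ minus a function of $y$}. So the variables are
already separated, and the problem is reduced to the elementary case of an exponential.

The remaining ingredients are known. The treatment of exponentials, and hence of Fourier
transforms of measures, is classical, see \cite[\S\,1.1]{AP3}. The method of estimating a
multiplier by writing it as an integral of products goes back to Birman and Solomyak (see
\cite{BS}) and to Peller, who applied it for $n=1$ in \cite{Pe1} and \cite{Pe2}. The Fourier
transform of $f(y+\cdot)\varphi$ is, up to a unimodular factor, the short-time Fourier
transform of $f$. The idea of bounding it uniformly in $y$ by an integrable function of $\xi$
underlies Feichtinger's space $M^{\infty,1}$, also known as the Sj\"ostrand class, see
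\cite{G} and \cite{Sj}.

In \S\,\ref{Pr} we recall how identities between functions of $(x,y)$ become operator
identities. In \S\,\ref{Fo} we prove \eqref{rep}. Inequality \eqref{main} follows in
\S\,\ref{Li}, together with its versions for quasicommutators and for the Besov class
$B^1_{\infty,1}(\R^n)$. This completes the proof of the theorem.

The last two sections are supplements. In \S\,\ref{Mo} we derive the principal estimates for
moduli of continuity and for ideal norms, following \cite{AP1} and \cite{AP2}. In
\S\,\ref{Di} we choose $\varphi$ to be a Gaussian and obtain $C_n=6\sqrt n$. The constant is
not computed in \cite{NP2}, where the count of cubes alone contributes a factor exponential
in $n$.

\section{\bf Preliminaries}
\label{Pr}

Everything in this section is standard (see \cite{BS}, \cite{APPS}, \cite{Pe3}); we include
the short proofs for completeness. Our Fourier transform is
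$(\F g)(\xi)=\int g(u)e^{-\ri(\xi,u)}\,du$.

\medskip

{\bf 2.1. Commuting tuples and quasicommutators.}
Throughout, $A=(A_1,\dots,A_n)$ and $B=(B_1,\dots,B_n)$ are tuples of possibly unbounded
commuting self-adjoint operators with joint spectral measures $E_A$ and $E_B$ on $\R^n$. We
write $g(A)=\int g\,dE_A$. The letter $R$ stands for a bounded operator.

Let $g$ be continuous on $\R^n$. As usual, we say that $g(A)R-Rg(B)$ {\it is bounded and
equals} $D$ if $D$ is a bounded operator, $R$ maps $\Dom g(B)$ into $\Dom g(A)$, and
$g(A)Rv-Rg(B)v=Dv$ for $v\in\Dom g(B)$. Let $\chi_r$ be the indicator of $\{|x|\le r\}$, and
put $P_r=\chi_r(A)$, $Q_r=\chi_r(B)$. Then the above condition is equivalent to
\begin{equation}
\label{cut}
(g\chi_r)(A)RQ_r-P_rR\,(g\chi_r)(B)=P_rDQ_r\qquad\text{for all }r>0.
\end{equation}
To get \eqref{cut}, multiply by $P_r$ on the left and by $Q_r$ on the right. Conversely, if
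\eqref{cut} holds and $v\in\Dom g(B)$, then $P_rRQ_rv\to Rv$ and
$g(A)P_rRQ_rv\to Rg(B)v+Dv$ as $r\to\infty$, and it remains to recall that $g(A)$ is closed.

\medskip

{\bf 2.2. Singular values.}
Let $s_0(T)\ge s_1(T)\ge\cdots$ be the singular values of a bounded operator $T$. For $k\ge1$
we use the normalized Ky Fan norms (see \cite{GK})
\begin{equation}
\label{KF}
\|T\|_{[k]}\df\frac1k\sum_{i=0}^{k-1}s_i(T)
=\frac1k\sup\big\{|\trace(TX)|:\ \|X\|\le1,\ \rank X\le k\big\}.
\end{equation}
We have $\|T\|_{[k]}\le\|T\|_{[1]}=\|T\|$. For operator norm estimates only $k=1$ is needed.

\medskip

{\bf 2.3. Integrals of products and Schur multipliers.}
Let $\fP$ be the class of functions of the form
\begin{equation}
\label{prod}
\Phi(x,y)=\int_\Omega p_\tau(x)q_\tau(y)\,d\mu(\tau),\qquad x,\,y\in\R^n,
\end{equation}
where $\mu$ is a finite positive measure and $p$, $q$ are measurable functions on
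$\Omega\times\R^n$ of modulus at most $1$; here $\R^n$ carries its Borel $\sigma$-algebra. Let
$\|\Phi\|_\fP$ be the infimum of $\mu(\Omega)$ over such representations. Clearly,
$|\Phi|\le\|\Phi\|_\fP$. Taking disjoint unions of measure spaces, we see that
$\|\sum_l\Phi_l\|_\fP\le\sum_l\|\Phi_l\|_\fP$ for finite and countable sums.

For a bounded operator $T$, the {\it double operator integral} $\iint\Phi\,dE_A\,T\,dE_B$ is
the weak integral
$$
\Phi[T]\df\int_\Omega p_\tau(A)\,T\,q_\tau(B)\,d\mu(\tau).
$$

\begin{lem}
\label{doi}
The operator $\Phi[T]$ is independent of the representation \eqref{prod}, and
$\|\Phi[T]\|_{[k]}\le\|\Phi\|_\fP\|T\|_{[k]}$ for all $k\ge1$.
\end{lem}

\Pf Fix vectors $v$ and $w$. If $T=(\cdot,e)e'$ has rank one, Fubini's theorem gives
\begin{equation}
\label{one}
(\Phi[T]v,w)=\iint\Phi(x,y)\,d\big(E_A(x)e',w\big)\,d\big(E_B(y)v,e\big),
\end{equation}
which involves only $\Phi$. This proves the independence for $T$ of finite rank. The vectors
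$q(B)v$, with $q$ bounded and Borel, lie in a separable subspace. On that subspace any bounded
$T$ is the pointwise limit of a bounded sequence of finite rank operators, so the general case
follows by dominated convergence. The estimate follows from \eqref{KF}, because
$\trace(\Phi[T]X)=\int\trace\big(Tq_\tau(B)Xp_\tau(A)\big)\,d\mu(\tau)$ for $X$ of finite rank.
$\bl$

\medskip

It follows that $\Phi[T]$ is linear in $\Phi$. Moreover, if $g_1$ and $g_2$ are bounded Borel
functions and $\Theta(x,y)=g_1(x)\Phi(x,y)g_2(y)$, then
\begin{equation}
\label{mod}
\Theta[T]=\Phi\big[g_1(A)Tg_2(B)\big]=g_1(A)\,\Phi[T]\,g_2(B).
\end{equation}

By \eqref{one}, our definition agrees with that of Birman and Solomyak on finite rank
operators. By the lemma, $T\mapsto\Phi[T]$ has norm at most $\|\Phi\|_\fP$ in the operator norm
and in the trace norm (multiply by $k$ and let $k\to\infty$), whatever the spectral measures
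are. In other words, {\it $\Phi$ belongs to the space $\fM_{\R^n,\R^n}$ of Schur multipliers
used in} \cite{NP2}, and $\|\Phi\|_{\fM_{\R^n,\R^n}}\le\|\Phi\|_\fP$.

\section{\bf An explicit integral formula}
\label{Fo}

In this section we construct the multipliers and then substitute operators in \eqref{rep}.

\begin{thm}
\label{mult}
Let $\sigma>0$ and $f\in\E_\sigma$. Then \eqref{rep} holds with functions $\Psi_j\in\fP$ such
that
$$
\|\Psi_j\|_{\fM_{\R^n,\R^n}}\le\|\Psi_j\|_\fP\le C_n\sigma\|f\|_{L^\infty},\qquad1\le j\le n,
$$
where $C_n$ depends only on $n$.
\end{thm}

\Pf If functions $\Psi_j$ serve for $f(\cdot/\sigma)$, then the functions
$\sigma\Psi_j(\sigma x,\sigma y)$ serve for $f$. So we may assume that $\sigma=1$ and
$\|f\|_{L^\infty}=1$.

Fix a Schwartz function $\varphi$ with $\varphi(0)=1$ and with $\F\varphi$ supported in the
unit ball. Put
\begin{equation}
\label{ab}
a(\xi)=\frac{(\F\varphi)(\xi)}{(2\pi)^n},\qquad
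b(\xi,y)=\frac1{(2\pi)^n}\int_{\R^n}f(y+u)\varphi(u)e^{-\ri(\xi,u)}\,du.
\end{equation}
Both functions are continuous and bounded in modulus by $M=(2\pi)^{-n}\|\varphi\|_{L^1}$. Both
vanish for $|\xi|>2$, because the Fourier transforms of $f(y+\cdot)$ and of $\varphi$ are
supported in the unit ball.

For fixed $x$ and $y$, the inversion formula gives
$$
\big(f(x)-f(y+u)\big)\varphi(u)=\int_{\R^n}\big(f(x)a(\xi)-b(\xi,y)\big)e^{\ri(\xi,u)}\,d\xi,
\qquad u\in\R^n.
$$
The left-hand side equals $f(x)-f(y)$ at $u=0$ and vanishes at $u=x-y$. Subtracting, we get
\begin{equation}
\label{key}
f(x)-f(y)=\int_{\R^n}\big(f(x)a(\xi)-b(\xi,y)\big)\big(1-e^{\ri(\xi,x-y)}\big)\,d\xi.
\end{equation}
Since $1-e^{\ri(\xi,x-y)}=-\ri\sum_j(x_j-y_j)\xi_j\int_0^1e^{\ri t(\xi,x-y)}\,dt$, this is
\eqref{rep} with
\begin{equation}
\label{Psi}
\Psi_j(x,y)=-\ri\int_{\R^n}\int_0^1\xi_j\big(f(x)a(\xi)-b(\xi,y)\big)
e^{\ri t(\xi,x)}e^{-\ri t(\xi,y)}\,dt\,d\xi.
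\end{equation}
Each of the two terms of the integrand is a function of $x$ times a function of $y$. Each is
bounded by $M|\xi_j|$ and vanishes for $|\xi|>2$. Hence
$$
\|\Psi_j\|_\fP\le2M\int_{|\xi|\le2}|\xi_j|\,d\xi.\quad\bl
$$

The passage to operators is the usual one, cf.\ \cite{APPS} and \cite{NP2}.

\begin{thm}
\label{oper}
Suppose that $f$ satisfies \eqref{rep} with $\Psi_j\in\fP$ and that the operators
$D_j=A_jR-RB_j$ are bounded. Then $f(A)R-Rf(B)$ is bounded and
$$
f(A)R-Rf(B)=\sum_{j=1}^n\Psi_j[D_j].
$$
\end{thm}

\Pf The $\Psi_j$ are bounded, so $f$ is continuous. Multiply \eqref{rep} by
$\chi_r(x)\chi_r(y)$ and apply the double operator integrals of both sides to $R$. By
\eqref{mod}, and by \eqref{cut} with $g(x)=x_j$, we obtain
$$
(f\chi_r)(A)RQ_r-P_rR\,(f\chi_r)(B)=\sum_{j=1}^n\Psi_j[P_rD_jQ_r]
=P_r\Big(\sum_{j=1}^n\Psi_j[D_j]\Big)Q_r.
$$
This is \eqref{cut} with $g=f$. $\bl$

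\section{\bf Operator Lipschitz and quasicommutator estimates}
\label{Li}

We now read off the norm estimates. From here on the operators $D_j=A_jR-RB_j$ are assumed to
be bounded. Let $L(f)$ be the infimum of $\max_j\|\Psi_j\|_\fP$ over all representations
\eqref{rep}. If $L(f)<\infty$, then by Theorem \ref{oper} and Lemma \ref{doi},
\begin{equation}
\label{L}
\|f(A)R-Rf(B)\|_{[k]}\le L(f)\sum_{j=1}^n\|D_j\|_{[k]},\qquad k\ge1.
\end{equation}

\begin{thm}
\label{band}
If $f\in\E_\sigma$, then $L(f)\le C_n\sigma\|f\|_{L^\infty}$ and
$$
\|f(A)R-Rf(B)\|\le C_n\sigma\|f\|_{L^\infty}\sum_{j=1}^n\|A_jR-RB_j\|.
$$
In particular, \eqref{main} holds with $c_n=nC_n$.
\end{thm}

\Pf Combine Theorem \ref{mult} with \eqref{L} for $k=1$. For \eqref{main}, take $R=I$. $\bl$

\medskip

To pass to wider classes of functions, we add representations \eqref{rep} term by term:
\begin{equation}
\label{sum}
f(x)-f(y)\equiv\sum_l\big(f_l(x)-f_l(y)\big)\quad\Longrightarrow\quad L(f)\le\sum_lL(f_l).
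\end{equation}

Let $f_l=f*W_l$, $l\in\Z$, be the Littlewood--Paley pieces of a tempered distribution $f$.
Here $(\F W_l)(\xi)=w(2^{-l}|\xi|)$, where $w\ge0$ is smooth, is supported in $[1/2,2]$, and
satisfies $\sum_lw(2^{-l}s)=1$ for $s>0$. As in \cite{NP2}, $f\in B^1_{\infty,1}(\R^n)$ means
that
$$
\|f\|_{B^1_{\infty,1}}\df\sum_{l\in\Z}2^l\|f_l\|_{L^\infty}<\infty
\qquad\text{and}\qquad\nabla f=\sum_{l\in\Z}\nabla f_l\quad\text{in }\mathscr S'(\R^n).
$$

\begin{thm}
\label{Bes}
If $f\in B^1_{\infty,1}(\R^n)$, then $L(f)\le2C_n\|f\|_{B^1_{\infty,1}}$ and
$$
\|f(A)R-Rf(B)\|\le2C_n\|f\|_{B^1_{\infty,1}}\sum_{j=1}^n\|A_jR-RB_j\|.
$$
\end{thm}

\Pf Since $f_l\in\E_{2^{l+1}}$, we have $\sum_lL(f_l)\le2C_n\|f\|_{B^1_{\infty,1}}$. Next,
$|f_l(x)-f_l(0)|\le L(f_l)\sum_j|x_j|$. So the series $\sum_l(f_l-f_l(0))$ converges locally
uniformly and in $\mathscr S'(\R^n)$. Its sum has the same gradient as $f$ and thus differs
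from $f$ by a constant. Now apply \eqref{sum} and \eqref{L}. $\bl$

\section{\bf Moduli of continuity and ideal norms}
\label{Mo}

The results of this section are in \cite{NP2}. We derive them from \eqref{L} by the method of
\cite{AP1} and \cite{AP2}.

Let $\omega$ be a modulus of continuity, that is, a continuous nondecreasing subadditive
function on $[0,\infty)$ that vanishes exactly at $0$. Put
$$
\|f\|_{\Lambda_\omega}=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)},\qquad
\omega_*(\delta)=\delta\int_\delta^\infty\frac{\omega(t)}{t^2}\,dt.
$$
For $\omega(t)=t^\alpha$, $0<\alpha<1$, we write $\Lambda_\alpha$ for $\Lambda_\omega$; in this
case $\omega_*(\delta)=(1-\alpha)^{-1}\delta^\alpha$. Below, $\const$ depends only on $n$.

\begin{thm}
\label{omega}
Let $\|R\|\le1$, $k\ge1$, $\delta>0$, and let $\|D_j\|_{[k]}\le\delta$ for all $j$. If
$\|f\|_{\Lambda_\omega}$ and $\omega_*(\delta)$ are finite, then $f(A)R-Rf(B)$ is bounded and
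$$
\|f(A)R-Rf(B)\|_{[k]}\le\const\|f\|_{\Lambda_\omega}\,\omega_*(\delta).
$$
\end{thm}

\Pf Assume that $\|f\|_{\Lambda_\omega}\le1$. Fix a Schwartz function $V\in\E_1$ with integral
$1$ and put $g_s(x)=\int f(x-su)V(u)\,du$ for $s>0$. Then
$\nabla g_s(x)=s^{-1}\int\big(f(x-su)-f(x)\big)\nabla V(u)\,du$. Since
$\omega(s|u|)\le(1+|u|)\omega(s)$, we get
$$
\|f-g_s\|_{L^\infty}\le\const\omega(s),\qquad
\|\nabla g_s\|_{L^\infty}\le\const\frac{\omega(s)}s .
$$
We also have $\omega(s)/s\le2\int_s^{2s}\omega(t)t^{-2}\,dt$, so $\nabla g_s\to0$ uniformly as
$s\to\infty$. Therefore \eqref{sum} applies to $g_\delta$ and the functions
$g_s-g_{2s}\in\E_{1/s}$, where $s=2^l\delta$, $l\ge0$. By Theorem \ref{mult},
$$
L(g_\delta)\le\const\sum_{l\ge0}\frac{\omega(2^l\delta)}{2^l\delta}
\le\const\frac{\omega_*(\delta)}\delta.
$$
By \eqref{L}, the required estimate holds for $g_\delta$. The bounded function $f-g_\delta$
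contributes at most $2\|f-g_\delta\|_{L^\infty}\le\const\omega(\delta)\le\const\omega_*(\delta)$.
$\bl$

\medskip

With $k=1$ and $R=I$ this gives the operator H\"older estimate and its analog for an
arbitrary $\omega$. Letting $k$ vary, we obtain estimates in the classes $\bS_p$.

\begin{thm}
Let $0<\alpha<1<p<\infty$, $f\in\Lambda_\alpha$, $\|R\|\le1$, and let $D_j\in\bS_p$ for all $j$.
Then
$$
\|f(A)R-Rf(B)\|_{\bS_{p/\alpha}}\le\frac{\const}{1-\alpha}\,\|f\|_{\Lambda_\alpha}
\Big(\frac p{p-1}\sum_{j=1}^n\|D_j\|_{\bS_p}\Big)^\alpha.
$$
\end{thm}

\Pf Since $s_{k-1}(T)\le\|T\|_{[k]}$, Theorem \ref{omega} gives
$$
s_{k-1}\big(f(A)R-Rf(B)\big)\le\frac{\const}{1-\alpha}\,\|f\|_{\Lambda_\alpha}
\Big(\sum_{j=1}^n\|D_j\|_{[k]}\Big)^\alpha,\qquad k\ge1.
$$
By Hardy's inequality, the $\ell^p$ norm of $\{\|D_j\|_{[k]}\}_{k\ge1}$ is at most
$\frac p{p-1}\|D_j\|_{\bS_p}$. $\bl$

\medskip

A quasinormed ideal $\fI$ has the {\it majorization property} if, whenever $T\in\fI$ and
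$\|S\|_{[k]}\le\|T\|_{[k]}$ for all $k$, we have $S\in\fI$ and $\|S\|_\fI\le\|T\|_\fI$. Let
$\varkappa\ge1$ be the constant in the triangle inequality of $\fI$, so that $\varkappa=1$ for
normed ideals.

\begin{thm}
Let $\fI$ have the majorization property and let $D_j\in\fI$ for all $j$. If $L(f)<\infty$, in
particular if $f\in\E_\sigma$ or $f\in B^1_{\infty,1}(\R^n)$, then $f(A)R-Rf(B)\in\fI$ and
$$
\|f(A)R-Rf(B)\|_\fI\le\varkappa^{n-1}L(f)\sum_{j=1}^n\|D_j\|_\fI.
$$
\end{thm}

\Pf Fix an orthonormal sequence, and let $\Delta_j$ be the operator that is diagonal in it
with entries $s_0(D_j),s_1(D_j),\dots$ and vanishes on its orthogonal complement. Then
$\Delta_j$ and $D_j$ have the same singular values, so $\|\Delta_j\|_\fI=\|D_j\|_\fI$. The
right-hand side of \eqref{L} equals $L(f)\|\Delta_1+\dots+\Delta_n\|_{[k]}$. It remains to use
the majorization property and the triangle inequality. $\bl$

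\section{\bf Dependence on the number of operators}
\label{Di}

We finish by making a different choice of $\varphi$. We use the following classical
consequence of the Paley--Wiener--Schwartz and Phragm\'en--Lindel\"of theorems: every
$f\in\E_1$ extends to an entire function on $\C^n$ such that
$|f(x+\ri\eta)|\le e^{|\eta|}\|f\|_{L^\infty}$ for $x,\eta\in\R^n$.

\begin{thm}
Theorems {\em\ref{mult}}, {\em\ref{band}} and {\em\ref{Bes}} hold with $C_n=6\sqrt n$.
\end{thm}

\Pf It is enough to treat Theorem \ref{mult} with $\sigma=1$ and $\|f\|_{L^\infty}=1$. Take
$\varphi(u)=e^{-n|u|^2/2}$ in \eqref{ab}. Then $a(\xi)=(2\pi n)^{-n/2}e^{-|\xi|^2/(2n)}$.
Shifting the contour from $u$ to $u-\ri\xi/n$, one variable at a time, we find
$$
b(\xi,y)=\frac{e^{-|\xi|^2/(2n)}}{(2\pi)^n}\int_{\R^n}f\Big(y+u-\frac{\ri\xi}n\Big)\varphi(u)\,du,
\qquad\text{whence}\qquad|b(\xi,y)|\le e^{|\xi|/n}a(\xi).
$$
Thus the derivation of \eqref{key} and \eqref{Psi} remains valid. If $\gamma$ is the standard
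Gaussian measure on $\R^n$, we obtain
$$
\|\Psi_j\|_\fP\le\int|\xi_j|\big(1+e^{|\xi|/n}\big)a(\xi)\,d\xi
=\sqrt n\int|\eta_j|\big(1+e^{|\eta|/\sqrt n}\big)\,d\gamma(\eta).
$$
Now $|\eta|/\sqrt n\le1+|\eta|^2/(4n)$, and
$$
\int|\eta_j|\,e^{|\eta|^2/(4n)}\,d\gamma(\eta)
=\sqrt{\frac2\pi}\,\Big(1-\frac1{2n}\Big)^{-(n+1)/2}\le2\sqrt{\frac2\pi},
$$
because $(1-\frac1{2n})^{(n+1)/2}\ge(1-\frac1{2n})^n\ge\frac12$. Hence
$\|\Psi_j\|_\fP\le(1+2e)\sqrt{2n/\pi}<6\sqrt n$. $\bl$

\medskip

In particular, \eqref{main} holds with $c_n=6n^{3/2}$. We do not know whether these orders of
growth are optimal.

\end{document}
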